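\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem,style=definition]{example}
\declaretheorem{question}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Visit}{\textsc{Visit}}

\title{Converting Signed Tree Models With One Depth-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A signed tree model describes a graph by a binary tree on its vertices and by non-crossing pairs of nodes, each of which switches a biclique on or off.
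  Bonnet, Geniet, Kim, and Moon [ICALP '26] showed that a model with $n$ leaves and $p$ pairs can be turned, in time $O(n+p\log n)$, into an interval biclique partition with $O(p)$ bicliques.
  From this they obtained a small DAG compression, a small positive tree model, and a fast shortest-path algorithm.
  Their proof relies on dynamic two-dimensional range reporting and on an algorithm that partitions the complement of a set of disjoint rectangles.

  We give a short proof that needs neither.
  One depth-first search of the model, maintaining a set of disjoint intervals in a binary search tree, outputs a partition with at most $4p$ bicliques.
  With a van Emde Boas tree instead, the same search runs in time $O(n+p\log\log n)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Tree models come from the theory of twin-width~\cite{tww3,BNOST}.
The vertices of a graph are placed at the leaves of a rooted binary tree, and a \emph{transversal edge} between two nodes stands for all the edges between the leaves below the first and the leaves below the second.
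Bonnet, Duron, Sylvester, and Zamaraev~\cite{BDSZ} also allowed \emph{transversal anti-edges}, with the rule that a lower pair overrides a higher one.
The resulting \emph{signed tree models} have linear size on many dense classes, including all those of bounded symmetric difference.

Overriding makes these models concise but inconvenient for algorithms.
The main theorem of Bonnet, Geniet, Kim, and Moon removes the signs at little cost.
Its first target is an \emph{interval biclique partition}: the vertices are ordered, and the edges are split into bicliques between intervals.
All three targets are defined in Section~\ref{sec:prelim}.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
  Let an $n$-vertex graph $G$ be given by a signed tree model with $p$ transversal pairs.
  In time $O(n+p\log n)$, one can compute
  \begin{enumerate}
    \item an interval biclique partition of $G$ having at most $4p$ bicliques, and
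    \item a DAG compression of $G$ whose size is $O(n+p\log n)$.
  \end{enumerate}
  In further time $O(p\log^2 n)$, one can compute
  \begin{enumerate}
    \setcounter{enumi}{2}
    \item a positive tree model of $G$ having $O(p\log^2 n)$ transversal edges.
  \end{enumerate}
\end{restatable}

This is \cite[Theorem~1]{BGKM}, with $4p$ in place of $O(p)$.\footnote{The additive term $n$ is left implicit in~\cite{BGKM}. It is needed there as well, since each of the three outputs lists all $n$ vertices. It is absorbed as soon as $p=\Omega(n/\log n)$.}
Its main consequence is the following \cite[Theorem~2]{BGKM}.

\begin{theorem}\label{thm:sssp}
  From the same input and a source vertex, one can compute a shortest-path tree of $G$ rooted at the source in time $O(n+p\log n)$.
\end{theorem}

The difficulty of Theorem~\ref{thm:main} lies in its first item, which is proved in~\cite{BGKM} in five steps.
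The transversal pairs are shown to form a laminar family of rectangles in the adjacency matrix.
The inclusion forest of this family is computed with Mortensen's structure for dynamic orthogonal range reporting~\cite{Mortensen}.
The forest is pruned until its signs alternate.
Each positive rectangle, minus its negative children, is cut into rectangles by an algorithm of de Rezende, Lee, and Wu~\cite{RLW}.
Finally, the pieces coming from different nodes of the forest are shown to be disjoint.

We replace these five steps with one depth-first search, which keeps a set of disjoint intervals of leaves.
On entering a node $u$, for each pair $uv$ with $v$ to the right of $u$, we cut the leaves below $v$ out of this set, and add them as a new interval if the pair is positive.
On leaving $u$, we undo these changes.
Since pairs do not cross, a cut affects at most one interval, so a pair causes at most four updates to be made and later undone.
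When the search is at a leaf, the intervals partition the neighbors to its right.
Each stored interval therefore forms a biclique with the leaves visited during its lifetime, and these bicliques are the desired partition.

The only tool we assume is a balanced binary search tree.
The other two items follow from the first as in~\cite{BGKM}, and Theorem~\ref{thm:sssp} follows from the second item by the idea of~\cite{BMT}.
We claim no novelty for these short deductions, but we prove them so that the paper is self-contained.

As the search only asks for predecessors among integers from $1$ to $n$, it also gives a better running time.

\begin{corollary}\label{cor:loglog}
  On a word RAM, the partition of Theorem~\ref{thm:main} and the shortest-path tree of Theorem~\ref{thm:sssp} can be computed deterministically in time $O(n+p\log\log n)$.
\end{corollary}

This corollary invokes van Emde Boas trees~\cite{vEB} and, for shortest paths, a theorem of~\cite{BDPST}.
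Neither is used for Theorems~\ref{thm:main} and~\ref{thm:sssp}.

\medskip

\textbf{Related work.}
We know of no earlier proof of Theorem~\ref{thm:main} besides the original one.
Bonnet, Duron, Pilipczuk, Soko{\l}owski, and Toru\'nczyk~\cite{BDPST} use its first item as a black box in their quadratic algorithms for \textsc{All-Pairs Shortest Path} and matrix multiplication on classes of linear neighborhood complexity.
Kozma, Lee, and Opler~\cite{KLO} multiply twin-ordered matrices by vectors without computing any partition into rectangles.
This simplifies a related application, but does not give the conversion.

Our ingredients are classical.
Opening a rectangle when an interval appears and closing it when the interval disappears is the usual plane-sweep construction of a trapezoidal decomposition; see~\cite{BCKO} for background.
Finding the lowest pair above two given nodes is a form of the \emph{bridge color problem} from method dispatching.
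Ferragina, Muthukrishnan, and de Berg~\cite{FMB} treat that problem with rectangles, and Alstrup, Brodal, G{\o}rtz, and Rauhe~\cite{ABGR} with a structure over one tree that is updated along the branches of another.
What we add is the observation that, for non-crossing pairs taken in depth-first order, the sweep resolves the signs by itself, so the nesting of the pairs never has to be computed.

\medskip

\textbf{Open questions and further work.}
Apart from its dictionary operations, our search takes linear time.

\begin{question}
  Can an interval biclique partition with $O(p)$ bicliques be computed from a signed tree model in time $O(n+p)$?
\end{question}

We do not address whether the sizes in the second and third items of Theorem~\ref{thm:main} can be reduced; see \cite[Questions~3 and~4]{BGKM}.

\paragraph*{Organization of the paper.}
Section~\ref{sec:prelim} contains the definitions.
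Theorem~\ref{thm:main} is proved in Section~\ref{sec:conversion}, and Theorem~\ref{thm:sssp} and Corollary~\ref{cor:loglog} in Section~\ref{sec:sssp}.

\section{Preliminaries}\label{sec:prelim}

An \emph{interval} is a nonempty set $[a,b]=\{a,a+1,\dots,b\}$ of integers, stored by its two endpoints, and $[n]=[1,n]$.
Graphs are simple, undirected, and unweighted, and have $n\ge 2$ vertices.
Trees are rooted.
We write $u\preceq v$ if $u$ is an ancestor of $v$, possibly $v$ itself, and $u\prec v$ if moreover $u\neq v$.
The set of leaves that descend from $u$ is $L(u)$.
In a \emph{full binary tree}, each node has zero or two children.

\subsection{Signed tree models}

A \emph{transversal pair} consists of two nodes that are incomparable for $\preceq$.
Two such pairs \emph{cross} if each has an endpoint that is a strict ancestor of an endpoint of the other.
Equivalently, they can be written $uv$ and $u'v'$ with
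\[ u\prec u' \quad\text{and}\quad v'\prec v. \]
(Given $u\prec u'$, the alternatives $u'\prec v$ and $v'\prec u$ would make the endpoints of one pair comparable.)

A \emph{signed tree model} $(T,A,B)$ is a full binary tree $T$ with disjoint sets $A$ and $B$ of \emph{negative} and \emph{positive} transversal pairs, such that no two pairs of $A\cup B$ cross.
A pair $uv\in A\cup B$ is \emph{above} two leaves $i,j$ if $u\preceq i$ and $v\preceq j$.
It \emph{covers} them if, in addition, no other pair $u'v'\in A\cup B$ satisfies $u\preceq u'\preceq i$ and $v\preceq v'\preceq j$.
The model represents the graph on the leaves of $T$ in which two leaves are adjacent exactly when a positive pair covers them.
Positive pairs are also called \emph{transversal edges}, and a \emph{positive tree model} is a model with $A=\emptyset$.

\subsection{DAG compression}

A \emph{DAG compression}~\cite{BMT} of $G$ is a directed acyclic graph $D$ with set of sinks $V(G)$, together with a set $C$ of pairs of nodes of $D$, the \emph{compressed edges}.
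It is required that $ij\in E(G)$ if and only if, for some $xy\in C$, the sink $i$ is reachable from $x$ and the sink $j$ is reachable from $y$.
Its \emph{size} is $|V(D)|+|E(D)|+|C|$.

\subsection{Interval biclique partitions}

An \emph{interval biclique partition}~\cite{tww3} of $G$ is a numbering of $V(G)$ by $[n]$ together with a partition of $E(G)$ into bicliques, each of which has two disjoint intervals $I$ and $J$ as its sides.
We write such a biclique $I\times J$.

\section{Conversion of signed tree models via depth-first search}\label{sec:conversion}

This section contains the whole proof of the conversion theorem, which we recall.

\mainthm*

Let $(T,A,B)$ be the model.
Number its leaves $1,\dots,n$ from left to right, so that every $L(u)$ is an interval.
Write each pair of $A\cup B$ as $(u,v)$ with $L(u)$ entirely to the left of $L(v)$.
Let $P(u)$ list the nodes $v$ such that $(u,v)\in A\cup B$ in preorder, so that ancestors come before their descendants.
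To build these lists, scan the nodes $v$ in preorder and append $v$ to $P(u)$ for each pair $(u,v)$.
All of this takes time $O(n+p)$.

Algorithm~\ref{alg:visit} maintains a set $\Ic$ of intervals and a counter $t$, which is the number of the next leaf.
We start with $\Ic=\emptyset$ and $t=1$, and call \Visit{} on the root of~$T$.

\begin{algorithm}[ht]
\caption{The procedure \Visit$(u)$.}\label{alg:visit}
\DontPrintSemicolon
\ForEach{$v$ in $P(u)$, in order}{
  \If{some $K\in\Ic$ contains $L(v)$}{
    delete $K$, then insert the at most two maximal intervals of $K\setminus L(v)$\;
  }
  \If{$(u,v)$ is positive}{
    insert $L(v)$\;
  }
}
\eIf{$u$ is a leaf}{
  $t\gets t+1$\;
}{
  call \Visit{} on the left child of $u$, then on its right child\;
}
undo the insertions and deletions made by the loop of this call, last one first\;
\end{algorithm}

We call \emph{tick $i$} the moment when $t$ passes from $i$ to $i+1$; it takes place at the leaf $i$.
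Let $N^+(i)=\{j>i : ij\in E(G)\}$.

\begin{lemma}\label{lem:row}
  The intervals of $\Ic$ are always pairwise disjoint, and at tick $i$ their union is $N^+(i)$.
\end{lemma}

\begin{proof}
  Fix a leaf $i$, and let $(u_1,v_1),\dots,(u_k,v_k)$ be the pairs whose first node is an ancestor of~$i$, in the order in which they are processed.
  Thus $u_1\preceq\dots\preceq u_k\preceq i$.
  A completed call leaves $\Ic$ as it found it.
  Hence the set $\Ic$ at tick $i$ arises from $\emptyset$ in $k$ steps, where step $r$ is the body of the loop applied to $(u_r,v_r)$.
  We first observe that
  \begin{equation}\label{eq:nested}
    \text{for $q<r$, the interval $L(v_q)$ contains $L(v_r)$ or is disjoint from it.}
  \end{equation}
  Indeed, otherwise $v_r\prec v_q$.
  If $u_q=u_r$, this contradicts the order of $P(u_q)$, and if $u_q\prec u_r$, the two pairs cross.

  It follows by induction that after step $r$, every member of $\Ic$ contains or is disjoint from each later interval $J\in\{L(v_{r+1}),\dots,L(v_k)\}$.
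  For the new member $L(v_r)$, this is~\eqref{eq:nested}.
  If $J$ meets a maximal interval $K'$ of $K\setminus L(v_r)$, then $J\subseteq K$ by induction and $J\cap L(v_r)=\emptyset$ by~\eqref{eq:nested}.
  As $J$ is an interval, $J\subseteq K'$.

  So when step $r$ begins, any member of $\Ic$ that meets $L(v_r)$ contains it.
  If the members are disjoint, there is at most one such member.
  The step then removes exactly the elements of $L(v_r)$ from $\bigcup\Ic$, and afterwards inserts $L(v_r)$ if the pair is positive.
  In particular, the members remain disjoint throughout the step.
  This proves the first assertion, since every pair is processed in such a step for some leaf $i$, and undoing only retraces earlier states.

  It also shows that $j\in\bigcup\Ic$ at tick $i$ if and only if some pair $(u_r,v_r)$ has $j\in L(v_r)$, and the last such pair is positive.
  For $j\le i$, there is no such pair.
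  For $j>i$, these pairs are exactly the pairs above $i,j$, and by~\eqref{eq:nested} any two of them, with indices $q<r$, satisfy $u_q\preceq u_r$ and $v_q\preceq v_r$.
  The last of them, if any, is therefore the unique pair covering $i,j$.
\end{proof}

The bicliques are now read off from the lifetimes of the intervals.

\begin{lemma}\label{lem:ibp}
  An interval biclique partition of $G$ with at most $4p$ bicliques can be computed in time $O(n+p\log n)$.
\end{lemma}

\begin{proof}
  Run Algorithm~\ref{alg:visit} with the following rule, which also applies to the updates made while undoing.
  \begin{quote}
    When an interval is inserted, stamp it with the current value of $t$.
    When an interval $K$ with stamp $s$ is deleted, output $[s,t-1]\times K$, unless $s=t$.
  \end{quote}
  The ticks between this insertion and this deletion are $s,\dots,t-1$, and $\Ic$ is empty at the end.
  So the number of outputs containing $(i,j)$ equals the number of members of $\Ic$ containing $j$ at tick $i$.
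  By Lemma~\ref{lem:row}, this number is $1$ if $i<j$ and $ij\in E(G)$, and $0$ otherwise.
  Hence the outputs form an interval biclique partition of $G$.

  The loop makes at most four updates per pair.
  Of an update and its undoing, exactly one is a deletion, so there are at most $4p$ outputs.

  Record the updates to be undone on a stack.
  Store the at most $n$ disjoint members of $\Ic$, with their stamps, in a balanced binary search tree keyed by left endpoints.
  The only candidate for $K$ is the member with the largest key not exceeding $\min L(v)$.
  We thus perform $p$ predecessor searches and at most $8p$ updates, each in time $O(\log n)$, and $O(n+p)$ other work.
\end{proof}

\begin{example}
  Naming nodes by their intervals, consider a model with the positive pair $([1,4],[5,8])$, the negative pair $([2,3],[6,7])$, and the positive pair $(\{3\},\{7\})$.
  At ticks $1,2,3,4$, the members of $\Ic$ are respectively
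  \[ [5,8]; \qquad \{5\},\{8\}; \qquad \{5\},\{7\},\{8\}; \qquad [5,8]. \]
  The outputs are $\{1\}\times[5,8]$, $\{3\}\times\{7\}$, $[2,3]\times\{5\}$, $[2,3]\times\{8\}$, and $\{4\}\times[5,8]$.
\end{example}

For the other two items we follow \cite[Section~3]{BGKM}, and decompose intervals as in a segment tree~\cite{BCKO}.

\begin{lemma}\label{lem:balanced}
  An interval biclique partition of $G$ with $b$ bicliques yields a DAG compression of $G$ in time and size $O(n+b\log n)$.
  In further time $O(b\log^2 n)$, it yields a positive tree model of $G$ with $O(b\log^2 n)$ transversal edges.
\end{lemma}

\begin{proof}
  Halving $[n]$ repeatedly gives, in time $O(n)$, a full binary tree $T'$ of height $\lceil\log_2 n\rceil$ with leaves $1,\dots,n$.
  In this proof, $L$ and $\prec$ refer to $T'$.
  Given an interval $I$, descend from the root, stopping at each node $z$ such that $L(z)$ is contained in $I$ or disjoint from $I$.
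  Let $S_I$ be the set of stopping nodes of the first kind, so that the sets $L(z)$ with $z\in S_I$ partition $I$.
  If the descent continues below $z$, then $L(z)$ contains an endpoint of $I$, which happens for at most two nodes per level.
  Thus $S_I$ has size $O(\log n)$ and is found in time $O(\log n)$.

  For the DAG compression, direct $T'$ towards its leaves.
  For each biclique $I\times J$, add a node $x$ with arcs to $S_I$, a node $y$ with arcs to $S_J$, and the compressed edge $xy$.
  The sinks reachable from $x$ and from $y$ form $I$ and $J$ respectively, as required.

  For the positive tree model, take $T'$ and, for each biclique $I\times J$, the $O(\log^2 n)$ pairs $uv$ with $u\in S_I$ and $v\in S_J$.
  They are transversal because $I\cap J=\emptyset$, and their bicliques $L(u)\times L(v)$ partition $E(G)$.
  No two of them cross: if $u\prec u'$ and $v'\prec v$, the bicliques of $uv$ and $u'v'$ would share the edges between $L(u')$ and $L(v)$.
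  Every edge of $G$ has exactly one pair above it and every non-edge has none, so the model represents $G$.
\end{proof}

Lemma~\ref{lem:ibp}, followed by Lemma~\ref{lem:balanced} with $b\le 4p$, proves Theorem~\ref{thm:main}.

\section{Single-Source Shortest Path via DAG compression}\label{sec:sssp}

Bannach, Marwitz, and Tantau~\cite{BMT} compute distances in a compressed graph using two copies of its DAG.
The two colors below play the role of these copies.

\begin{proof}[Proof of Theorem~\ref{thm:sssp}]
  Compute the DAG compression $(D,C)$ of Theorem~\ref{thm:main}.
  We simulate a breadth-first search of $G$ from the source, while marking nodes of $D$ red and blue; a node may receive both marks.
  When a vertex $i$ is dequeued, explore $D$ backwards from $i$, marking nodes red and never entering a node that is already red.
  Then, for each newly red node $x$ and each $xy\in C$, explore $D$ forwards from $y$, marking nodes blue and never entering a node that is already blue.

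  By induction, the red nodes are now those from which a dequeued vertex is reachable, and the blue nodes are those reachable from some $y$ with $xy\in C$ and $x$ red.
  So the blue sinks are exactly the neighbors of the dequeued vertices.
  The newly blue sinks, other than the source, are therefore the neighbors of $i$ that were still undiscovered.
  We enqueue them with parent $i$.
  Each node receives each mark at most once, so each arc and each compressed edge is scanned at most twice.
  The search takes time linear in the size of $(D,C)$, which is $O(n+p\log n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:loglog}]
  After an $O(n)$-time initialization, a van Emde Boas tree maintains a subset of $[n]$ under insertions, deletions, and predecessor searches, in deterministic time $O(\log\log n)$ per operation; see~\cite{vEB} and \cite[Chapter~20]{CLRS}.
  Use it for the keys in Lemma~\ref{lem:ibp}, and keep the right endpoints and the stamps in arrays indexed by the keys.
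  This gives the partition in time $O(n+p\log\log n)$.
  By \cite[Theorem~5]{BDPST}, given an interval biclique partition of an $n$-vertex graph with $b$ bicliques, a shortest-path tree from any source can be computed in time $O(n+b)$.
  We apply this with $b\le 4p$.
\end{proof}

\end{document}
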